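\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
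\newenvironment{pr}{\begin{proof}[\textbf{Proof:}]}{\end{proof}}

\title{Scissors congruence in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hilbert's third problem for the proper orthochronous Poincar\'e group in arbitrary dimension. To the spacelike faces of a polytope we attach invariants with values in Euclidean and hyperbolic scissors congruence groups, and we determine their kernel and image. In every even dimension $n\ge4$ they vanish precisely when the polytope can be cut and reassembled into the product of a Euclidean polytope and a time interval. This reduces the Lorentzian problem to the Euclidean one of the same dimension, and solves it for $n=4$. In every dimension $n\ge3$ we decide which polytopes are scissors congruent to their images under space or time reflection.
\end{abstract}

\tableofcontents

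\section{Introduction}

Two polytopes are scissors congruent with respect to a group of motions if one of them can be cut into finitely many polytopes which the group reassembles into the other. The subject is classical, and it has close ties to group homology and algebraic $K$-theory (cf.\ \cite{Sah,Dup,CZ}). Gerling showed, answering Gauss, that a Euclidean polyhedron is scissors congruent to its mirror image by orientation preserving motions. Dehn \cite{Deh} answered Hilbert's third problem by finding an invariant other than volume. Sydler \cite{Syd} and Jessen \cite{Jes} proved that the two invariants are complete in dimensions three and four. The corresponding question in higher Euclidean dimensions is listed as open in \cite{KKT}, as is the one for hyperbolic $3$-space.

Our aim is to treat these questions in Minkowski space $\M^n$, for the group $G$ of isometries that preserve orientation and time orientation. Three features have no Euclidean counterpart. A dissection may create null faces, which have neither a volume nor a normal space. The normal cone of a spacelike face may cross the light cone, so that its solid angle is infinite. Finally, there are two kinds of mirror image, and they behave differently.

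Write $\cP(\,\cdot\,)$ for the scissors congruence group. For $1\le m\le n-1$ we construct from the $m$-dimensional spacelike faces an invariant
\[
\delta_m\colon\cP(\M^n)\to\cP(\E^m)\otimes\cP(\Hy^{n-1-m}),
\]
where $\E^m$ is Euclidean and $\Hy^k$ hyperbolic space. For all $n\ge3$ we prove the following.
\begin{itemize}
\item The map $\delta=(\delta_1,\dots,\delta_{n-1})$ is onto. Its kernel is generated by the simplices whose vertices form a chronological chain (Theorem \ref{thm-delta}).
\item Every polytope is scissors congruent to its spatial mirror image. It is scissors congruent to its time reverse if and only if $\delta_m$ vanishes on it whenever $n-m$ is odd (Theorem \ref{thm-refl}).
\item For even $n$ there is an exact sequence
\[
\cP(\E^n)\xrightarrow{\ W\ }\cP(\M^n)\xrightarrow{\ \delta\ }\bigoplus_{m=1}^{n-1}\cP(\E^m)\otimes\cP(\Hy^{n-1-m})\longrightarrow0,
\]
in which $W$ is a `Wick rotation' preserving volume and Dehn invariants (Theorem \ref{thm-main}).
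\end{itemize}
Thus in even dimensions $\delta$, the volume and the Dehn invariants of the timelike faces classify polytopes in $\M^n$, provided that volume and Dehn invariants classify them in $\E^n$. For $n=4$ this gives an unconditional classification by five invariants (Corollary \ref{cor-four}). For even $n\ge6$ it is a reduction to the Euclidean problem, which we do not solve here.

The homological approach to Euclidean scissors congruence is due to Dupont and Sah \cite{DS}. The homology groups that their method calls for in Lorentzian dimensions three and four were computed by Cathelineau \cite{Cat} and Grebet \cite{Gre}, and Goncharov \cite{Gon} introduced Euclidean scissors congruence groups over general fields. On the geometric side, Alexandrov \cite{Ale} studied dihedral angles and flexible polyhedra in $\M^3$, and Meusburger and Scarinci \cite{MS} studied tetrahedra with null faces. We have not found in the literature a treatment of the group $G$ in general dimension.

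We do not use the homology computations just mentioned. Our main input is the theory of translational scissors congruence of Jessen--Thorup \cite{JT} and Sah \cite{Sah}. We also borrow three classical devices: Gerling's dissection into mirror pairs, the use of dilations to kill homology (cf.\ \cite{Dup}), and Fr\'echet's method of eliminating unknown functions by finite differences. Theorem \ref{thm-prism} extends to all dimensions, and to axes in a prescribed cone, Jessen's theorem that four-dimensional Euclidean polytopes are scissors congruent to prisms \cite{Jes}.

Section \ref{sec-basics} collects the affine tools. In Section \ref{sec-delta} we filter polytopes by the causal character of their faces, dispose of null faces and construct $\delta$. Reflections are treated in Section \ref{sec-refl}, and prisms and the map $W$ in Section \ref{sec-wick}. Section \ref{sec-class} contains the classification results.

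We close the introduction with our conventions. Throughout, $\M^n$ has signature $(-,+,\dots,+)$ and $n\ge3$. An affine subspace is \emph{timelike} if it contains a timelike line, \emph{spacelike} if the metric is positive definite on it, and \emph{null} otherwise. Points count as spacelike. We write $p\ll q$ if $q-p$ is future-directed timelike. A polytope is a finite union of simplices of full dimension. For linearly independent vectors we put
\[
S(v_1,\dots,v_k):=\Big\{\sum t_iv_i:\ 1\ge t_1\ge\dots\ge t_k\ge0\Big\}.
\]
All groups are discrete, $N_\Gamma$ denotes the coinvariants of a $\Gamma$-module $N$, and tensor products are over $\Z$.

\section{Basics}\label{sec-basics}

\subsection{Faces and flags}

\begin{defi}
For a real affine space $A$, let $\Pol(A)$ be the group generated by the indicator functions of polytopes in $A$, modulo functions that vanish almost everywhere. For a real vector space $X$, let $\St(X)$ be the analogous group generated by convex polyhedral cones, modulo those cones that contain a line. In dimension zero both groups are $\Z$. We set
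\[
\cP(\M^n):=\Pol(\M^n)_G,\qquad \cP(\E^m):=\Pol(\E^m)_{\Isom(\E^m)},
\]
and define $\cP(\Hy^k)$ in the same way from compact hyperbolic polytopes and all isometries.
\end{defi}

Zylev's theorem \cite[Ch.\ 1]{Sah} states the following for a group $\Gamma$ of volume preserving affine maps that contains all translations: two polytopes are scissors congruent under $\Gamma$ if and only if they have the same class in $\Pol(A)_\Gamma$. Gerling's theorem \cite[Ch.\ 2]{Dup} states that $\cP(\E^m)$ is unchanged if only orientation preserving isometries are allowed.

Reversing one defining inequality of a simplicial cone changes the sign of its class in $\St(X)$. In particular, $-\mathrm{id}$ acts on $\St(X)$ by $(-1)^{\dim X}$.

Let $V$ be a real vector space, $f\in\Pol(V)$, and $A\subseteq V$ an affine subspace. Write $V/A$ for the quotient by the direction of $A$. At a generic point of $A$ the germ of $f$ is conical and invariant along $A$, so it defines an element of $\St(V/A)$. Letting the point vary we obtain
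\[
\partial_Af\in\Pol(A)\otimes\St(V/A).
\]
For a convex polytope, this is $F\otimes C_F$ if $A$ is the affine hull of a face $F$ with tangent cone $C_F$, and zero otherwise. We therefore call $A$ a \emph{face} of $f$ if $\partial_Af\ne0$. In the same way one defines $\partial_Y\colon\St(X)\to\St(Y)\otimes\St(X/Y)$ for linear subspaces $Y\subseteq X$, and the faces of elements of $\St(X)$.

Let $\Phi=(A_0\subset\dots\subset A_n=V)$ be a complete affine flag, with a side of $A_{i-1}$ in $A_i$ chosen for each $i$. Taking successive jumps across $A_{n-1},\dots,A_0$ gives an integer $\eps_\Phi(f)$, additive in $f$. For a convex polytope it vanishes unless the $A_i$ are spanned by a chain of faces $F_i$. In that case it is a product of signs, the $i$-th being $+$ if $F_i$ lies on the chosen side. Linear flags give analogous numbers on $\St(X)$. If $A\in\Phi$, then $\eps_\Phi=(\eps_{\Phi'}\otimes\eps_{\Phi''})\circ\partial_A$, where $\Phi'$ and $\Phi''$ are the induced flags in $A$ and $V/A$.

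The next lemma is standard (cf.\ \cite[Ch.\ 3]{Dup}).

\begin{lem}\label{lem-exp}(Expansion along flags)
Choose a point $x_A\in A$ for each affine subspace $A\subseteq V$, and a vector $0\ne v_Y\in Y$ for each linear subspace $0\ne Y\subseteq X$. Then for $f\in\Pol(V)$ and $c\in\St(X)$,
\[
f=\sum_\Phi\eps_\Phi(f)\conv(x_{A_0},\dots,x_{A_n}),\qquad
c=\sum_\Psi\eps_\Psi(c)\cone(v_{Y_1},\dots,v_{Y_k}).
\]
The sums run over the flags for which the chosen points, respectively vectors, are independent, and these determine the sides.
\end{lem}
\begin{pr}
A convex polytope is the signed sum of the pyramids with apex $x_V$ over its facets. Now iterate within the facets. For a pointed convex cone $C$, the signed sum of the cones $F+\R_{\ge0}v_X$ over the facets $F$ has the same jumps as $C$ along lines parallel to $v_X$. The difference is constant on such lines, hence zero in $\St(X)$. Again we iterate.
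\end{pr}

In particular, the numbers $\eps_\Phi$ separate elements. Applying the lemma to both factors of $\partial_Af$, where $\dim A=m$, gives
\begin{equation}\label{eq-face}
\partial_Af=\sum_{\Phi\ni A}\eps_\Phi(f)\,\conv(x_{A_0},\dots,x_{A_m})\otimes\cone(v_{A_{m+1}/A},\dots,v_{V/A}),
\end{equation}
and likewise for cones. So $A$ is a face of $f$ if and only if it belongs to a flag with $\eps_\Phi(f)\ne0$. It also follows that, for an affine hyperplane $B\subseteq X$ not containing $0$, forming cones embeds $\Pol(B)$ in $\St(X)$.

For a set $\cH$, let $I(\cH)$ be the kernel of the augmentation $\Z[\cH]\to\Z$.

\begin{lem}\label{lem-jump}
Fix an oriented `vertical' direction in an affine space $A$. Let $\bar A$ be the quotient and $\cH$ the set of non-vertical hyperplanes. Recording the jumps across the members of $\cH$ gives an isomorphism
\[
\Pol(A)\cong I(\cH)\otimes\Pol(\bar A).
\]
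It is equivariant under affine maps that preserve the oriented vertical direction.
\end{lem}
\begin{pr}
On almost every vertical line the jumps sum to zero and determine the function. The inverse sends $(H-H')\otimes B$ to the signed region between $H'$ and $H$ over $B$.
\end{pr}

\subsection{Translations and weights}

Let $D(V)$ be the group of coinvariants of $\Pol(V)$ under translations, where $\dim V=d\ge1$. We use the following results of \cite{JT} and \cite{Sah}, see also \cite[Ch.\ 3, 4]{Dup}.

\begin{thm}\label{thm-JT}(Jessen--Thorup, Sah)
\begin{enumerate}[label=(\roman*)]
\item $D(V)=\bigoplus_{j=1}^dD_j(V)$ is a graded real vector space, naturally with respect to linear isomorphisms. On $D_j(V)$ the dilation by $\lambda>0$ acts by $\lambda^j$, and $-\mathrm{id}$ acts by $(-1)^{d-j}$.
\item $D_d(V)$ is spanned by any parallelepiped. The Cartesian product induces real bilinear maps $D_i(V)\times D_j(V')\to D_{i+j}(V\oplus V')$.
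\item The component of $f$ in $D_j(V)$ vanishes if and only if, for each $j$-dimensional linear subspace $U$,
\[
\sum_{A\parallel U}(\vol_U\otimes1)\,\partial_Af=0\quad\text{in }\R\otimes\St(V/U).
\]
\end{enumerate}
\end{thm}

We call $j$ the \emph{weight} and write $f_j$ for the component of weight $j$. The groups $\cP(\E^n)$ and $\cP(\M^n)$ inherit the structure of graded real vector spaces.

For $v\ne0$ and a polytope $B\subseteq V/\R v$, lift $B$ to a hyperplane transversal to $v$ and add the segment $[0,v]$. The class of this \emph{prism} in $D(V)$ does not depend on the hyperplane. Indeed, two choices differ by $(R+v)-R$, where $R$ is the signed region between the two lifts. We obtain a real linear map
\[
D(V/\R v)\to D(V),\qquad y\mapsto v\cdot y,
\]
which raises weights by one and satisfies $(\lambda v)\cdot y=|\lambda|\,v\cdot y$. Any element $v\cdot y$ is called a prism with \emph{axis} $v$.

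\subsection{Dehn invariants}

\begin{defi}
Let $\Sigma_k:=\St(\E^k)_{O(k)}$. For $f\in\Pol(\E^n)$ and $1\le j\le n$ put
\[
\Delta_j(f):=\sum_{\dim A=j}(\vol\otimes[\,\cdot\,])\,\partial_Af\in\R\otimes\Sigma_{n-j}.
\]
For $f\in\Pol(\M^n)$ we use the same formula, summing over timelike $A$ only. We write $\Delta=(\Delta_1,\dots,\Delta_n)$.
\end{defi}

Here the quotient by $A$ is identified with the Euclidean space $A^\perp$. These maps are additive and isometry invariant. The map $\Delta_n$ is the volume, and $\Delta_{n-2}$, with values in $\R\otimes\R/\pi\Z$, is the usual sum of volumes of faces tensored with dihedral angles. The generalized Hilbert problem asks whether $\Delta$ is injective on $\cP(\E^n)$.

\section{Invariants of spacelike faces}\label{sec-delta}

In this section and the next, $V=\M^n$.

\subsection{The causal filtration}

\begin{defi}
A simplex is \emph{chronological} if its vertices can be ordered so that $p_0\ll p_1\ll\dots\ll p_n$. We denote by $\cC\subseteq\cP(\M^n)$ the subgroup generated by chronological simplices.
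\end{defi}

Let $\cF_m\subseteq\Pol(V)$ consist of the elements all of whose faces of dimension greater than $m$ are timelike. Then $\cF_0\subseteq\dots\subseteq\cF_{n-1}=\Pol(V)$. A superscript $\circ$ will indicate the subgroup of elements without null faces, as in $\cF_m^\circ$, $\Pol^\circ$ and $\St^\circ$.

For $A$ not timelike, let $\St^+(V/A)$ be generated by the simplicial cones spanned by images of future-directed timelike vectors. If $A$ is spacelike of dimension $m$, these images are the future-directed timelike vectors of $A^\perp$. Hence in this case $\St^+(V/A)=\Pol(\Hy^{n-1-m})$.

\begin{lem}\label{lem-filt}
The group $\cF_0$ is generated by chronological simplices. For $1\le m\le n-1$ the maps $\partial_A$ induce an isomorphism
\[
\cF_m/\cF_{m-1}\cong\bigoplus_A\Pol(A)\otimes\St^+(V/A),
\]
where $A$ runs over the spacelike and null subspaces of dimension $m$. It identifies $\cF_m^\circ/\cF^\circ_{m-1}$ with the sum over the spacelike ones.
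\end{lem}
\begin{pr}
Chronological simplices lie in $\cF_0$. Conversely, let $f\in\cF_0$. A timelike subspace meets the common chronological future of any finite set. So we can choose the points $x_A$ on the finitely many faces of $f$, in order of increasing dimension, such that $x_B\ll x_A$ whenever $B\subsetneq A$. Then every simplex in Lemma \ref{lem-exp} is chronological.

Let $f\in\cF_m$, and let $A$ be spacelike or null of dimension $m$. In each non-zero term of \eqref{eq-face} the spaces $A_{m+1},\dots,A_n$ are timelike. Choosing the vectors there to be images of future-directed timelike vectors shows that $\partial_Af\in\Pol(A)\otimes\St^+(V/A)$. The common kernel of these maps is $\cF_{m-1}$.

For surjectivity, let $S\subseteq A$ be an $m$-simplex and $a\in S$. Let $v_1,\dots,v_{n-m}$ be future-directed timelike vectors whose images $\bar v_i$ form a basis of $V/A$. Put $p_i=a+R^iv_i$. For large $R$, every edge of
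\begin{equation}\label{eq-join}
\conv(S,p_1,\dots,p_{n-m})
\end{equation}
that ends at some $p_i$ is timelike. So each face of positive dimension is timelike or contained in $A$, and $\partial_A$ maps this simplex to $S\otimes\cone(\bar v_1,\dots,\bar v_{n-m})$. If $A$ is spacelike, the simplex has no null faces.
\end{pr}

\subsection{Null faces}

We show next that null faces contribute neither generators nor relations. The reason is that a boost rescales a null subspace along its null direction.

\begin{lem}\label{lem-kill}
Let $Z$ be a finite-dimensional real vector space, and $\Gamma$ the group generated by its translations and the dilation by $2$. Let $E$ be a rational vector space on which the translations act trivially and the dilation acts by $2^i$, where $i\ge1$. Then $H_*(\Gamma;E\otimes\Pol(Z))=0$.
\end{lem}
\begin{pr}
We use induction on $\dim Z$. For $Z=0$ we interpret $\Gamma$ as the infinite cyclic group, and the claim holds because $2^i-1$ is invertible on $E$.

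Otherwise let $L\subseteq Z$ be a line, and write $\Pol(Z)=I(\cH)\otimes\Pol(Z/L)$ as in Lemma \ref{lem-jump}. The translation group $L$ acts freely on $\cH$. Hence $H_p(L;I(\cH))=\Lambda_\Q^{p+1}L$ for $p\ge1$, and there is an exact sequence
\[
0\to L\to H_0(L;I(\cH))\to I(\cH/L)\to0 .
\]
The group $\Gamma$ acts trivially on the set of directions $\cH/L$. On $\Lambda^{p+1}_\Q L$ the translations act trivially and the dilation acts by $2^{p+1}$. Since $E\otimes\Pol(Z/L)$ is torsion free, each $H_p(L;E\otimes\Pol(Z))$ is therefore an extension of $\Gamma/L$-modules to which the induction hypothesis applies. The Hochschild--Serre spectral sequence gives the claim.
\end{pr}

\begin{prop}\label{prop-null}
The natural map $\Pol^\circ(V)_G\to\cP(\M^n)$ is an isomorphism.
\end{prop}
\begin{pr}
It suffices to show that $H_*(G;\Pol(V)/\Pol^\circ(V))=0$. By Lemma \ref{lem-filt}, this module has a finite filtration whose quotients are induced from the modules $N_A=\Pol(A)\otimes\St^+(V/A)$ over the stabilizers $G_A$ of null subspaces $A$. By Shapiro's lemma and Hochschild--Serre, it is enough to find a normal subgroup $H$ of $G_A$ with $H_*(H;N_A)=0$.

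Choose coordinates $(u,x,v)$, with $x=(y,z)$ in a Euclidean space $Y\oplus Z$, in which the metric is $-2\,du\,dv+|dx|^2$, the future has $v>0$, and $A=\{z=0,\ v=0\}$. Consider the isometries
\begin{align*}
n_a(u,x,v)&=\big(u+\langle a,x\rangle+\tfrac12|a|^2v,\ x+va,\ v\big)&&(a\in Y\oplus Z),\\
b_\lambda(u,x,v)&=(\lambda u,\ x,\ v/\lambda)&&(\lambda>0).
\end{align*}
The group $G_A$ is generated by these, the translations along $A$, and a subgroup of $O(Y)\times O(Z)$. Let $H$ be generated by the $u$-translations, all $n_a$, and $b_2$. The commutator of $n_a$ with a $Y$-translation is a $u$-translation, and $b_\lambda n_ab_\lambda^{-1}=n_{\lambda a}$. It follows that $H$ is normal in $G_A$.

Let $K\subseteq H$ be the abelian normal subgroup generated by the $u$-translations and the $n_a$ with $a\in Y$. It acts trivially on $V/A$. On $A$ it acts by the maps $(u,y)\mapsto(u+\alpha(y),y)$ with $\alpha$ affine, hence simply transitively on the hyperplanes of $A$ transversal to the $u$-direction.

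The images of future-directed timelike vectors fill the half-space $\{v>0\}$ of $V/A$. Intersecting with $\{v=1\}$ gives $\St^+(V/A)=\Pol(Z)$. Here $n_a$ with $a\in Z$ acts as a translation, and $b_2$ as the dilation by $2$. So $H/K$ is the group $\Gamma$ of Lemma \ref{lem-kill}. By Lemma \ref{lem-jump},
\[
H_q(K;N_A)=\big(\Lambda^{q+1}_\Q K\otimes\Pol(Y)\big)\otimes\Pol(Z).
\]
On the factor in parentheses the translations in $\Gamma$ act trivially and $b_2$ acts by $2^{q+1}$. Lemma \ref{lem-kill} now yields $H_*(H;N_A)=0$.
\end{pr}

\subsection{The hyperbolic part of a cone}

The following decomposition is an additive version of the truncation of hyperideal polyhedra by polar hyperplanes.

\begin{lem}\label{lem-trunc}
Let $X$ be a time-oriented Minkowski vector space of dimension $k+1\ge1$. The product of cones gives an isomorphism
\[
\bigoplus_Y\St(Y)\otimes\St^+(Y^\perp)\to\St^\circ(X),
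\]
where $Y$ runs over the spacelike linear subspaces, including $0$.
\end{lem}
\begin{pr}
For $c\in\St(Y)$ and $c'\in\St^+(Y^\perp)$, every face of $c\times c'$ is timelike or contained in $Y$, and $\partial_Y(c\times c')=c\otimes c'$. Injectivity follows by applying $\partial_Y$ for a space $Y$ of maximal dimension among those that occur in a sum.

Let $0\ne e\in\St^\circ(X)$, and let $Y$ be a spacelike face of $e$ of maximal dimension. By \eqref{eq-face}, $\partial_Ye\in\St(Y)\otimes\St^+(Y^\perp)$. Subtracting the corresponding product removes the face $Y$ and creates only spacelike faces of smaller dimension. After finitely many steps $0$ is no longer a face, which means that nothing is left.
\end{pr}

Projection onto the summand $Y=0$ defines a homomorphism
\[
h\colon\St^\circ(X)\to\St^+(X)=\Pol(\Hy^k)\to\cP(\Hy^k),
\]
which is invariant under all linear isometries that preserve the time orientation.

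\begin{ex}\label{ex-h}
For $k=0$, the map $h$ takes the value $1$ on the future ray and $-1$ on the past ray. For $k=1$, assign to a non-null line $\ell$ the rapidity $\rho(\ell)$ of whichever of $\ell$, $\ell^\perp$ is timelike. Consider a sector swept from $\ell_1$ to $\ell_2$, in the sense in which the rapidity of timelike lines increases. Then $h=\rho(\ell_2)-\rho(\ell_1)\in\R=\cP(\Hy^1)$. Indeed, this expression is additive, vanishes on half-planes and orthogonal quadrants, and is correct inside the future cone.
\end{ex}

\subsection{The invariants and their kernel}

Let $f\in\Pol^\circ(V)$ and let $A$ be spacelike. If a flag $\Psi$ in $A^\perp$ contains a null subspace, then all flag numbers of $(1\otimes\eps_\Psi)\partial_Af$ vanish. Hence $\partial_Af\in\Pol(A)\otimes\St^\circ(A^\perp)$.

\begin{defi}
For $f\in\Pol^\circ(V)$ and $1\le m\le n-1$ put
\[
\delta_m(f):=\sum_A([\,\cdot\,]\otimes h)\,\partial_Af\ \in\ B_m:=\cP(\E^m)\otimes\cP(\Hy^{n-1-m}),
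\]
where $A$ runs over the spacelike subspaces of dimension $m$.
\end{defi}

This map is additive and $G$-invariant. By Proposition \ref{prop-null} it defines a homomorphism on $\cP(\M^n)$. Thus it extends uniquely to polytopes with null faces, and it is preserved by dissections in which null faces occur.

\begin{thm}\label{thm-delta}
The following sequence is exact:
\[
0\longrightarrow\cC\longrightarrow\cP(\M^n)\xrightarrow{\ \delta\ }\bigoplus_{m=1}^{n-1}B_m\longrightarrow0 .
\]
\end{thm}
\begin{pr}
The group $G$ acts transitively on the spacelike subspaces $A$ of dimension $m\ge1$. The stabilizer is the orientation preserving subgroup of $\Isom(A)\times\Isom(\Hy^{n-1-m})$. By Gerling's theorem for $A$, this subgroup has the same coinvariants on $\Pol(A)\otimes\Pol(\Hy^{n-1-m})$ as the whole product, namely $B_m$. As coinvariants are right exact, Lemma \ref{lem-filt} gives an exact sequence
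\[
(\cF^\circ_{m-1})_G\longrightarrow(\cF^\circ_m)_G\longrightarrow B_m\longrightarrow0 .
\]
The second map is $\delta_m$, because the projection defining $h$ is the identity on $\St^+$. Moreover, $\delta_l$ vanishes on $\cF^\circ_m$ for $l>m$.

Therefore we can prescribe $\delta_{n-1},\dots,\delta_1$ one after the other, so $\delta$ is onto. Likewise, an element of $\ker\delta$ is represented successively in $\cF^\circ_{n-1},\dots,\cF^\circ_0=\cF_0$, so it lies in $\cC$. Finally, $\delta$ vanishes on $\cF_0$.
\end{pr}

\section{Reflections}\label{sec-refl}

The full isometry group of $\M^n$ acts on $\cP(\M^n)$ through its quotient by $G$, which is $(\Z/2)^2$. All reflections with spacelike normal induce the same involution $\sP$, and all reflections with timelike normal induce the same involution $\sT$.

\begin{lem}\label{lem-gerling}
Both $\sP$ and $\sT$ act trivially on $\cC$.
\end{lem}
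\begin{pr}
Let $S$ be a chronological simplex. All its faces of positive dimension are timelike, so orthogonal projection onto them is defined. We apply Lemma \ref{lem-exp} in two ways.

Let $o$ be the circumcentre of $S$, that is, the point for which $\langle p-o,p-o\rangle$ is the same for all vertices $p$. For each face $A$ let $x_A$ be the orthogonal projection of $o$ onto $A$. Pair the flags of faces that differ only in their vertex. The perpendicular bisector of the common edge contains $x_{A_1},\dots,x_{A_n}$, and the reflection in it exchanges the two vertices. The two flags have the same sign, since $x_{A_1}$ is the midpoint of the edge. As the edge is timelike, $[S]$ lies in the image of $1+\sT$.

Next, let $d_0,\dots,d_n$ be the affine functions that vanish on the facets, are positive inside $S$, and have unit gradients. The gradients are spacelike. The $d_i$ are positive multiples of the barycentric coordinates, so they all agree at some interior point $o'$. Take $x_V=o'$, take its orthogonal projections for the facets, and choose the other $x_A$ arbitrarily. Pair the flags that differ only in their facet, say $\{d_i=0\}$ and $\{d_j=0\}$.

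The common face of codimension two is timelike because $n\ge3$. Hence $\nabla d_i-\nabla d_j$ is spacelike. The reflection in $\{d_i=d_j\}$ fixes $o'$ and this face, and it exchanges $d_i$ and $d_j$. So it exchanges the two simplices, and these carry the same sign. Thus $[S]$ lies in the image of $1+\sP$.
\end{pr}

\begin{thm}\label{thm-refl}
Let $n\ge3$, and let $P,Q\subseteq\M^n$ be polytopes.
\begin{enumerate}[label=(\roman*)]
\item $\sP$ is the identity: $P$ is scissors congruent under $G$ to its spatial mirror image.
\item The $\delta_m$ with $n-m$ odd map the $(-1)$-eigenspace of $\sT$ isomorphically onto $\bigoplus_{n-m\ \mathrm{odd}}B_m$. In particular, $P$ is scissors congruent under $G$ to its time reverse if and only if these invariants vanish on $P$.
\item $P$ and $Q$ are scissors congruent under $G$ if and only if they are so under the full isometry group and $\delta_m(P)=\delta_m(Q)$ whenever $n-m$ is odd.
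\end{enumerate}
\end{thm}
\begin{pr}
(i) By construction $\delta\circ\sP=\delta$. So for each $x$ the element $x-\sP x$ lies in $\cC$. It is both fixed and negated by $\sP$, hence zero.

(ii) By (i), $\sT$ is induced by $-\mathrm{id}$. This map preserves the congruence class of a spacelike $m$-face and multiplies its tangent cone by $(-1)^{n-m}$. Thus $\delta_m\circ\sT=(-1)^{n-m}\delta_m$. The sequence of Theorem \ref{thm-delta} consists of rational vector spaces. Its $(-1)$-eigenspaces therefore form an exact sequence, and that of $\cC$ is zero by Lemma \ref{lem-gerling}.

(iii) The coinvariants under the full isometry group are identified with the $(+1)$-eigenspace of $\sT$. Now use (ii) and Zylev's theorem.
\end{pr}

\begin{rem}
Part (i) fails in the Minkowski plane. There the total length of the timelike edges facing right, minus that of those facing left, is an invariant. By the reverse triangle inequality it is non-zero on every chronological triangle.
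\end{rem}

\section{Prisms and Wick rotation}\label{sec-wick}

The first two subsections are purely affine, and $V$ is any real vector space of dimension $d\ge2$.

\subsection{A relation among prisms}

\begin{lem}\label{lem-cube}
Let $v,c_1,\dots,c_{d-1}$ be a basis of $V$. For $T\subseteq\{1,\dots,d-1\}$ let $\eta_i=-1$ if $i\in T$ and $\eta_i=1$ otherwise, and put
\[
v_T=v+\sum_{i\in T}c_i,\qquad S_T=S(\eta_1c_1,\dots,\eta_{d-1}c_{d-1}).
\]
Then the component of weight $2$ of $\ \sum_T(-1)^{|T|}\,(S_T+[0,v_T])$ vanishes.
\end{lem}
\begin{pr}
We check the criterion of Theorem \ref{thm-JT}(iii). In each prism, the contributions of corresponding $2$-faces of the top and the bottom cancel. The other $2$-faces are the parallelograms spanned by $v_T$ and an edge of $S_T$. The edges are indexed by the non-empty intervals $J\subseteq\{1,\dots,d-1\}$, with edge vector $c=\sum_{i\in J}\eta_ic_i$.

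Pair $(T,J)$ with $(T',J)$, where $T'$ is the symmetric difference of $T$ and $J$. Then $v_{T'}=v_T+c$, and the edge vector of $S_{T'}$ is $-c$. So the two parallelograms are parallel and have the same area.

In both cases the quotient by this plane is $\mathrm{span}(c_i)/\R c$, and the tangent cone is that of the simplex along its edge. The simplex $S_T$ is given by $1\ge\eta_1t_1\ge\dots\ge\eta_{d-1}t_{d-1}\ge0$. Along the edge $J$ all these inequalities are active except the two at the ends of $J$. Passing to $T'$ reverses the $|J|-1$ inequalities inside $J$ and keeps the other active ones. Thus the class of the cone is multiplied by $(-1)^{|J|-1}$, whereas $(-1)^{|T|}$ is multiplied by $(-1)^{|J|}$. The two contributions cancel.
\end{pr}

\subsection{Decomposition into prisms}

For an open convex cone $K\subseteq V\setminus\{0\}$, let $\Pi_K\subseteq D(V)$ be the subgroup generated by the prisms with axis in $K$. It is a graded real subspace.

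\begin{thm}\label{thm-prism}
Let $v_1,\dots,v_d\in K$ be a basis of $V$, and let $S=S(v_1,\dots,v_d)$. Then $S_j\in\Pi_K$ for all $j\ge2$.
\end{thm}
\begin{pr}
We use induction on $d$. For $d=2$ the claim follows from Theorem \ref{thm-JT}(ii). Let $d\ge3$.

Cutting the dilated simplex $2S$ along the hyperplanes $t_i=1$ gives
\[
(2^j-2)S_j=\sum_{k=1}^{d-1}\ \sum_{a+b=j}S(v_1,\dots,v_k)_a\times S(v_{k+1},\dots,v_d)_b .
\]
If $j\ge3$, then in each term one factor has weight at least $2$. By induction that factor, and hence the product, is a sum of prisms with axes in $K$. It remains to treat $j=2$.

For small $\epsilon>0$ the vectors $v_i-\epsilon\sum_kv_k$ lie in $K$, and the open cone that they span contains all $v_i$. Shrinking $K$, we may thus assume that $V=\R^d$ and that $K$ is the open positive orthant. Let $\sigma_i$ double the $i$-th coordinate. The $\sigma_i$ commute and act on $M:=D_2(V)/(\Pi_K\cap D_2(V))$, and their product acts by $4$. We will show:
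\begin{itemize}
\item[$(*)$] For each $i$, the class of $S_2$ in $M$ is annihilated by a polynomial in $\sigma_i$ whose roots lie in $\{2,4,8,\dots\}$.
\end{itemize}
Granting this, the class generates a finite-dimensional subspace invariant under all $\sigma_i$. If this subspace were non-zero, a common eigenvector would give $4\ge2^d$, which is false. By symmetry it suffices to prove $(*)$ for $i=d$.

\emph{Step 1: Slopes.} Write $V=\bar V\times\R$, call the last direction vertical, and let $\bar K$ be the open positive orthant of $\bar V$. In Lemma \ref{lem-jump}, replace each non-vertical hyperplane by its slope $\varphi\in\bar V^*$. This defines a homomorphism
\[
\theta\colon D(V)\to\Z[\bar V^*]\otimes D(\bar V).
\]
It commutes with dilations, which fix slopes, so it preserves weights.

Consider the region between the graphs of $0$ and of an affine function over a polytope $B\subseteq\bar V$. Adding a constant to the function, or translating $B$, changes its class only by a vertical prism. Hence $\ker\theta$ consists of vertical prisms, and on these $\sigma_d$ acts by $2$. Put
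\[
\tilde M:=\big(\Z[\bar V^*]\otimes D_2(\bar V)\big)\big/\theta\big(\Pi_K\cap D_2(V)\big).
\]

Let $p=w\cdot y$ with $w\in\bar K$ and $y\in D_1(\bar V/\R w)$. Suppose that $\varphi(w)=\varphi'(w)=a>0$. Over a prism with axis $w$, the signed region between the graphs of $\varphi$ and $\varphi'$ is a prism with axis $(w,a)\in K$. Therefore the class of $[\varphi]\otimes p$ in $\tilde M$ depends only on $a=\varphi(w)$, as long as $a>0$. Denote it by $\mu_p(a)$.

\emph{Step 2: All differences of $\mu_p$ of order $r=2^{d-2}-1$, with positive steps, vanish.} By additivity we may assume that $y$ is the weight one component of a simplex. Lift this simplex to $S(c_1,\dots,c_{d-2})\subseteq\bar V$. Apply Lemma \ref{lem-cube} in $\bar V$ to the basis $w,\epsilon c_1,\dots,\epsilon c_{d-2}$, and divide by $\epsilon$. For small $\epsilon>0$ this gives
\[
p=\sum_{T\ne\emptyset}p_T,
\]
with $r$ prisms $p_T$ of weight $2$ whose axes $w_T$ lie in $\bar K$. No $w_T$ is parallel to $w$. Moreover, there is $\psi\in\bar V^*$ with $\psi(w)=0$ and $\psi(w_T)>0$ for all $T\ne\emptyset$.

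Given $a>0$ and steps $a_T>0$, choose $\varphi,\chi_T\in\bar V^*$ with
\[
\varphi(w)=a,\qquad\chi_T(w)=a_T,\qquad\chi_T(w_T)=0 .
\]
For a family $\mathcal S$ of non-empty sets $T$, let $\varphi_{\mathcal S}=\varphi+\sum_{T\in\mathcal S}\chi_T$. After adding a large multiple of $\psi$ to $\varphi$, all numbers $\varphi_{\mathcal S}(w_T)$ are positive. Then
\[
\mu_p\Big(a+\sum_{T\in\mathcal S}a_T\Big)=\sum_{T\ne\emptyset}\mu_{p_T}\big(\varphi_{\mathcal S}(w_T)\big).
\]
The term indexed by $T$ on the right does not depend on whether $T\in\mathcal S$. So the alternating sum over all $\mathcal S$ vanishes, as claimed.

Consequently, for $a,b>0$ the function $(k,l)\mapsto\mu_p(ka+lb)$ is a polynomial with coefficients in $\tilde M$ on each of the integer quadrants $\{k\ge1,\,l\ge0\}$ and $\{k\ge0,\,l\ge1\}$. The two polynomials agree on the overlap, so they coincide.

\emph{Step 3: Proof of $(*)$.} We have
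\[
\theta(S)=\sum_F\pm[\varphi_F]\otimes\bar F,\qquad\sum_F\pm\bar F=0,
\]
where $F$ runs over the non-vertical facets of $S$, with slope $\varphi_F$ and projection $\bar F$. The consecutive edge vectors of $F$ lie in $K$, so those of $\bar F$ lie in $\bar K\cap\{\varphi_F>0\}$. By induction, $\bar F_2$ is a sum of prisms with axes in this cone.

Fix $\varphi_0\in\bar V^*$ positive on $\bar K$. By Step 2, the class of $[k\varphi_F+l\varphi_0]\otimes\bar F_2$ in $\tilde M$ is given by a polynomial $g_F(k,l)$ for integers $k,l\ge0$ not both zero. Hence, for $k\ge1$,
\[
\sum_F\pm[k\varphi_F]\otimes\bar F_2=\sum_F\pm\big(g_F(k,0)-g_F(0,k)\big)\quad\text{in }\tilde M .
\]
The right side is a polynomial in $k$ without constant term, say of degree at most $N$. For $k=2^e$ the left side is the class of $\theta(\sigma_d^eS_2)$. It follows that
\[
\prod_{i=1}^N(\sigma_d-2^i)\,S_2\in\Pi_K+\ker\theta .
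\]
A further factor $\sigma_d-2$ annihilates $\ker\theta$, which proves $(*)$.
\end{pr}

\subsection{Wick rotation}

Multiplication by a spacelike or a timelike unit interval defines real linear maps
\[
\iota_+\colon\cP(\E^{n-1})\to\cP(\E^n),\qquad\iota_-\colon\cP(\E^{n-1})\to\cP(\M^n).
\]
The second is well defined by Theorem \ref{thm-refl}(i). The image of $\iota_+$ contains every prism, and that of $\iota_-$ contains every prism with timelike axis. Any basis lies in some open half-space, so Theorem \ref{thm-prism} applies to every simplex. Thus $D_{\ge2}(\R^n)$ is generated by prisms, and $\iota_+$ has image $\cP_{\ge2}(\E^n)$.

\begin{prop}\label{prop-wick}
$\ker\iota_+\subseteq\ker\iota_-$.
\end{prop}
\begin{pr}
Let $\iota_+x=0$. In $D(\R^n)$, a prism representing $\iota_+x$ is then a sum of elements $gu-u$, with $g\in O(n)$ and $u\in D_{\ge2}(\R^n)$. Write each $u$ as a sum of prisms. A prism and its image under $g$ have congruent cross-sections. So we obtain unit vectors $v_1,\dots,v_r$ and elements $y_i\in D(\R^n/\R v_i)$ such that
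\begin{equation}\label{eq-rel}
\sum_iv_i\cdot y_i=0\ \text{ in }D(\R^n),\qquad\sum_i[y_i]=x\ \text{ in }\cP(\E^{n-1}).
\end{equation}
The first relation is affine, so we may evaluate it in any metric.

Let $\hat\cP$ be the group of coinvariants of $\Pol(\M^n)$ under all isometries. For a symmetric matrix $\gamma$, let $\gamma|_i$ be its compression to the Euclidean hyperplane $v_i^\perp\cong\R^n/\R v_i$. For an invertible symmetric $\beta$ on this hyperplane with at most one negative eigenvalue, put
\[
\Theta_i(\beta):=|\det\beta|^{1/2}\,\big[\,y_i\times[0,1]\,\big]\in\hat\cP .
\]
Here the first factor carries the metric $\beta^{-1}$. The unit interval is orthogonal to it, and is timelike if $\beta$ is positive definite and spacelike otherwise.

Suppose that $\gamma$ is Lorentzian and that all $\gamma|_i$ are invertible. Give $\R^n$ the metric $\gamma^{-1}$. The orthogonal complement of $v_i$ is then isometric to $\R^n/\R v_i$ with the metric $(\gamma|_i)^{-1}$. By Cramer's rule, $v_i$ has squared length $\det(\gamma|_i)/\det\gamma$. So $v_i\cdot y_i$ has class $|\det\gamma|^{-1/2}\Theta_i(\gamma|_i)$, and \eqref{eq-rel} gives
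\begin{equation}\label{eq-lor}
\sum_i\Theta_i(\gamma|_i)=0 .
\end{equation}

Replacing some $v_i$ by $-v_i$, which does not change the prisms, we may assume that a linear functional $\xi$ is positive on all $v_i$. Choose $0\ne w\in\ker\xi$. For $J\subseteq\{1,\dots,r\}$ put
\[
u_J=\sum_{i\in J}v_i,\qquad\gamma_J=1+N\,(u_Jw^{\top}+wu_J^{\top}).
\]
If $J\ne\emptyset$, then $u_J$ and $w$ are independent. So the matrix in parentheses has rank two and is indefinite, and $\gamma_J$ is Lorentzian for large $N$. Each $\det(\gamma_J|_i)$ is a non-zero polynomial in $N$. Hence, for large $N$, \eqref{eq-lor} holds for every $\gamma_J$ with $J\ne\emptyset$.

Now $\gamma_J|_i$ does not depend on whether $i\in J$. Therefore
\[
\sum_J(-1)^{|J|}\sum_i\Theta_i(\gamma_J|_i)=0 .
\]
Only the term $J=\emptyset$ remains, and by \eqref{eq-rel} it is the image of $\iota_-x$ in $\hat\cP$. The element $\iota_-x$ is fixed by $\sP$ and $\sT$, and such elements inject into $\hat\cP$. Thus $\iota_-x=0$.
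\end{pr}

\begin{defi}
The \emph{Wick rotation} is the unique homomorphism $W\colon\cP_{\ge2}(\E^n)\to\cP(\M^n)$ with $W\circ\iota_+=\iota_-$.
\end{defi}

\section{Classification}\label{sec-class}

\subsection{Even dimensions}

\begin{thm}\label{thm-main}
For every $n\ge3$ we have $\Delta\circ W=\Delta$, and the image of $W$ is $\ker\delta\cap\cP_{\ge2}(\M^n)$. If $n$ is even, then $W$ is defined on all of $\cP(\E^n)$, and the sequence
\[
\cP(\E^n)\xrightarrow{\ W\ }\cP(\M^n)\xrightarrow{\ \delta\ }\bigoplus_{m=1}^{n-1}\cP(\E^m)\otimes\cP(\Hy^{n-1-m})\longrightarrow0
\]
is exact.
\end{thm}
\begin{pr}
Let $Q\subseteq\E^{n-1}$ be a convex polytope. The faces of $Q\times[0,1]$ are the sets $F\times[0,1]$, $F\times\{0\}$ and $F\times\{1\}$, where $F$ is a face of $Q$. The first kind contributes the same terms to $\Delta$ whether the interval is spacelike or timelike. The other two are spacelike, and their tangent cones have opposite classes. So they contribute neither to $\Delta$ nor to $\delta$. This proves $\Delta\circ W=\Delta$ and $\delta\circ W=0$.

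Let $x\in\ker\delta\cap\cP_{\ge2}(\M^n)$. By Theorem \ref{thm-delta}, $x$ is a combination of chronological simplices, hence of their components of weight at least $2$. By Theorem \ref{thm-prism}, applied to the open future cone, $x$ is a sum of prisms with timelike axes. So it lies in the image of $\iota_-$.

Let $n$ be even. Then $-\mathrm{id}$ acts by $-1$ in weight one. It acts trivially on $\cP(\E^n)$, and also on $\ker\delta=\cC$ by Lemma \ref{lem-gerling}. So neither group has elements with a non-zero component of weight one.
\end{pr}

\begin{cor}\label{cor-even}
Let $n\ge4$ be even.
\begin{enumerate}[label=(\roman*)]
\item A polytope $P\subseteq\M^n$ is scissors congruent under $G$ to the product of a Euclidean polytope and a time interval if and only if $\delta(P)=0$.
\item $W$ maps the kernel of $\Delta$ on $\cP(\E^n)$ onto the common kernel of $\Delta$ and $\delta$ on $\cP(\M^n)$.
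\item If $\Delta$ is injective on $\cP(\E^n)$, then $W$ is injective, and $\Delta$ and $\delta$ classify polytopes in $\M^n$ up to scissors congruence under $G$.
\end{enumerate}
\end{cor}
\begin{pr}
If $\delta(P)=0$, then $[P]=\iota_-([Q_1]-[Q_2])$ with $\vol Q_2<\vol Q_1$. Cut $Q_2$ along a fine grid and translate the pieces into $Q_1$ without overlap. This shows that $[Q_1]-[Q_2]$ is the class of a polytope, and Zylev's theorem gives (i). The other statements follow directly from Theorem \ref{thm-main}.
\end{pr}

\subsection{Dimension four}

Length and area identify $\cP(\E^1)$, $\cP(\E^2)$, $\cP(\Hy^1)$ and $\cP(\Hy^2)$ with $\R$ (see \cite{Dup}). For a convex polytope in $\M^4$ without null faces, the invariants besides volume are therefore the following:
\begin{itemize}
\item $\Delta_2\in\R\otimes\R/\pi\Z$, the sum of area $\otimes$ dihedral angle over the timelike $2$-faces;
\item $\delta_3\in\cP(\E^3)$, the spacelike facets that bound it towards the past, minus those that bound it towards the future;
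\item $\delta_2\in\R\otimes\R$, the sum of area $\otimes$ rapidity (Example \ref{ex-h}) over the spacelike $2$-faces;
\item $\delta_1\in\R\otimes\R$, the sum over the spacelike edges of length $\otimes$ signed hyperbolic area of the truncated tangent cone.
\end{itemize}

\begin{cor}\label{cor-four}
Two polytopes in $\M^4$ are scissors congruent under $G$ if and only if they have the same volume and the same $\Delta_2,\delta_1,\delta_2,\delta_3$. Moreover,
\[
\cP(\M^4)\cong\cP(\E^4)\oplus\cP(\E^3)\oplus(\R\otimes\R)\oplus(\R\otimes\R).
\]
\end{cor}
\begin{pr}
By Jessen's theorem \cite{Jes}, volume and $\Delta_2$ are jointly injective on $\cP(\E^4)$. Now apply Theorem \ref{thm-main}. The sequence splits because its terms are rational vector spaces.
\end{pr}

\begin{ex}
Take the simplex \eqref{eq-join} in $\M^4$ with $S$ a spacelike segment. All its facets and $2$-faces are timelike, so $\delta_2=\delta_3=0$. However, $\delta_1$ is the length of $S$ tensored with the area of a hyperbolic triangle, which is non-zero. This simplex and its time reverse have the same volume and the same invariants in codimensions one and two, but they are not scissors congruent under $G$.
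\end{ex}

\subsection{Outlook}

Two points are left undecided. First, for $n\ge5$ we have shown only that $\ker W$ lies in the kernel of the Euclidean Dehn invariants, not that it vanishes. Second, for odd $n$ the weight one part of $\cC$ is not described by Theorem \ref{thm-main}, since prisms have weight at least two. Theorems \ref{thm-delta} and \ref{thm-refl} are unaffected by either point.

Since $\delta$ is onto, the Euclidean and hyperbolic groups in its target cannot be avoided. In particular, $\cP(\M^n)$ has the direct summand $\R\otimes\cP(\Hy^3)$ for every $n\ge5$.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{KKT26}

\bibitem[Ale01]{Ale} V.~Alexandrov. Flexible polyhedra in the Minkowski 3-space. arXiv:math/0111003.

\bibitem[CZ19]{CZ} J.~Campbell and I.~Zakharevich. Hilbert's third problem and a conjecture of Goncharov. arXiv:1910.07112.

\bibitem[Cat88]{Cat} J.-L.~Cathelineau. Sur l'homologie de $\mathrm{SL}_2$ \`a coefficients dans l'action adjointe. \emph{Math.\ Scand.} 63 (1988), 51--86.

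\bibitem[Deh01]{Deh} M.~Dehn. \"Uber den Rauminhalt. \emph{Math.\ Ann.} 55 (1901), 465--478.

\bibitem[Dup01]{Dup} J.~L.~Dupont. \emph{Scissors congruences, group homology and characteristic classes}. World Scientific, 2001.

\bibitem[DS90]{DS} J.~L.~Dupont and C.-H.~Sah. Homology of Euclidean groups of motions made discrete and Euclidean scissors congruences. \emph{Acta Math.} 164 (1990), 1--27.

\bibitem[Gon04]{Gon} A.~B.~Goncharov. Euclidean scissor congruence groups and mixed Tate motives over dual numbers. arXiv:math/0401354.

\bibitem[Gre03]{Gre} J.-G.~Grebet. Sur l'homologie du groupe orthogonal \`a coefficients dans les alg\`ebres de Clifford. \emph{C.\ R.\ Acad.\ Sci.\ Paris, Ser.\ I} 336 (2003), 381--386.

\bibitem[Jes72]{Jes} B.~Jessen. Zur Algebra der Polytope. \emph{Nachr.\ Akad.\ Wiss.\ G\"ottingen Math.-Phys.\ Kl.\ II} (1972), 47--53.

\bibitem[JT78]{JT} B.~Jessen and A.~Thorup. The algebra of polytopes in affine spaces. \emph{Math.\ Scand.} 43 (1978), 211--240.

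\bibitem[KKT26]{KKT} A.~Khovanskii, V.~Kiritchenko and V.~Timorin. Valuations on polyhedra and topological arrangements. arXiv:2601.03176.

\bibitem[MS19]{MS} C.~Meusburger and C.~Scarinci. Lightlike and ideal tetrahedra. arXiv:1909.00932.

\bibitem[Sah79]{Sah} C.-H.~Sah. \emph{Hilbert's third problem: scissors congruence}. Research Notes in Mathematics 33, Pitman, 1979.

\bibitem[Syd65]{Syd} J.-P.~Sydler. Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions. \emph{Comment.\ Math.\ Helv.} 40 (1965), 43--80.

\end{thebibliography}

\end{document}
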